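\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\Q}{\mathbb{Q}}

\title{Free products and Welsh's problem on the number of bases of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Welsh asked whether, whenever $1\leq b\leq\binom nr$, some rank-$r$ matroid on $n$ elements has exactly $b$ bases. Mayhew and Royle conjectured that $(n,r,b)=(6,3,11)$ is the only exception. We show that there are only finitely many exceptions: if $n$ is large enough, then the matroid exists for all $r$ and $b$, and it can be chosen to be representable over the rationals. The proof uses an iterated free product as a mixed-radix number system whose digits are numbers of circuit-hyperplanes.
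\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a matroid $M$, let $b(M)$ be its number of bases. A triple $(n,r,b)$ of integers with $0\leq r\leq n$ and $1\leq b\leq\binom nr$ is \emph{realized} by $M$ if $M$ has $n$ elements, rank $r$, and $b$ bases. In 1969, Welsh \cite{welsh} asked whether every such triple is realized. As reported in \cite{MR}, de Mier found that $(6,3,11)$ is not. Mayhew and Royle \cite{MR} showed by computer that this is the only exception with $n\leq 9$, and they conjectured that it is the only exception of any size.

Fan and Wong \cite{FW} posed a stronger question: is there an $r\times n$ matrix that has exactly $b$ invertible $r\times r$ submatrices? They showed that there is when $n-r\leq 3$, apart from $(6,3,11)$, and when $r$ is sufficiently large in terms of $n-r$. As far as we know, these are the best earlier results. They do not cover the case in which the rank and corank are comparable.

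Our approach uses the free product $K\frp P$, which Crapo and Schmitt \cite{CS} introduced to settle a different question of Welsh. Bonin \cite[Theorem 3.1]{bonin} recently showed that the expansion of a matroid base polytope in terms of nested matroids is multiplicative under this operation. Thus, the effect on a valuative invariant of a change in one factor is controlled by the other factor. He also produced collinear points in the polytope of matroids by adding a cyclic flat alongside the chain of cyclic flats of a nested matroid \cite[Theorem 4.10]{bonin}.

We apply these two ideas to the valuative invariant $b$, for which the instances that we need have short direct proofs. If we turn a basis of $P$ into a circuit-hyperplane, then $b(K\frp P)$ drops by exactly $b(K)$. Each way to cut an iterated free product into two factors therefore supplies a place value, and circuit-hyperplanes in the right-hand factor supply a digit in that place. A greedy choice of the factors brings the number of bases close to the target, and the digits remove the remaining error.

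In our first main result, Theorem \ref{thm:matroids}, we show that every triple with $n\geq 2\cdot 10^{14}$ is realized. Our second main result, Theorem \ref{thm:rational}, answers the question of Fan and Wong for large $n$: there is an absolute constant $n_0$ such that every triple with $n\geq n_0$ is realized by the column matroid of an integer matrix. Neither result restricts $r$ or $b$.

These results fall short of the full conjecture of Mayhew and Royle. They leave finitely many triples undecided, and we have not tried to optimize the constants. Section \ref{sec:examples} gives small cases in which the simpler of our constructions succeeds and in which it fails.

We collect the tools that we need in Section \ref{sec:background} and analyze the greedy free product in Section \ref{sec:greedy}.

\section{Background}\label{sec:background}

Our matroid notation follows \cite{oxley}. We write $[n]$ for $\{1,2,\ldots,n\}$. The word \emph{representable} always means representable over $\Q$. A \emph{nonbasis} of a rank-$q$ matroid is a dependent set of size $q$.

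\subsection{The free product and nested matroids}

For matroids $K$ and $P$ on disjoint sets, the bases of the \emph{free product} $K\frp P$ are the sets $X\cup Y$ of size $r(K)+r(P)$ for which $X$ is independent in $K$ and $Y$ spans $P$. This operation is associative \cite{CS,CS2}. If $P$ is uniform, then the condition on $Y$ holds automatically. In particular, $U_{d,d}\frp U_{s,m}=U_{s+d,m+d}$.

\begin{lemma}\label{lem:product}
  For a matroid $K$ and integers $d\geq 0$, $s\geq 1$, and $c\geq 1$,
  $$b(K\frp U_{d+s,d+s+c})-b(K\frp U_{d,d+1}\frp U_{s,s+c-1}) = b(K)\binom{c+s-1}{s-1}.$$
\end{lemma}

\begin{proof}
  Identify the two ground sets. Each basis of the second matroid is a basis of the first. A basis of the first fails to be a basis of the second exactly when it consists of a basis of $K$, all $d+1$ elements of $U_{d,d+1}$, and $s-1$ of the last $s+c-1$ elements.
\end{proof}

Fix positive integers $r$ and $c$, and set $n=r+c$. Given integers $r=s_0\geq s_1\geq\cdots\geq s_i\geq 1$ with $i\leq c$, set $d_l=s_{l-1}-s_l$ and
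\begin{equation}\label{eq:KN}
  K_i=U_{d_1,d_1+1}\frp\cdots\frp U_{d_i,d_i+1},\qquad
  N_i=K_i\frp U_{s_i,s_i+c-i},\qquad a_i=b(K_i).
\end{equation}
Here $K_0$ is the empty matroid, so $a_0=1$ and $N_0=U_{r,n}$. The matroids $K_i$ and $N_i$ are \emph{nested}, that is, they are iterated free products of uniform matroids.

Label the elements of $N_i$ by $[n]$ in the order of the factors, and let $F_l=[r-s_l+l]$. An $r$-set $B$ is a basis of $N_i$ if and only if $|B\cap F_l|\leq r-s_l$ for all $l\in[i]$. We use the lattice path description of these bases \cite{BMN} in the following form. Encode $B$ by the sequence $(h_1,\ldots,h_c)$ in which $h_l+l$ is the $l$th smallest element of $[n]-B$. The bases of $N_i$ then correspond to the sequences
\begin{equation}\label{eq:seq}
  0\leq h_1\leq h_2\leq\cdots\leq h_c\leq r \quad\text{with}\quad h_l\leq r-s_l \text{ for all } l\in[i],
\end{equation}
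and $a_i$ is the number of initial segments $(h_1,\ldots,h_i)$ of such sequences. Hence
\begin{equation}\label{eq:abounds}
  a_{i-1}\leq a_i\leq r\,a_{i-1}\qquad\text{and}\qquad a_i\leq\binom{r-s_i+i}{i}.
\end{equation}

\subsection{Free bases}

Two sets of the same size are \emph{adjacent} if they differ by the exchange of a single element. A basis is \emph{free} if every set adjacent to it is a basis. Removing a free basis reverses a circuit-hyperplane relaxation. The first assertion below is well known.

\begin{lemma}\label{lem:remove}
  Let $P$ be a matroid with $0<r(P)<|E(P)|$, and let $\mathcal{H}$ be a set of pairwise nonadjacent free bases of $P$. The other bases of $P$ are the bases of a matroid $P'$. Also, for any matroid $K$,
  $$b(K\frp P')=b(K\frp P)-|\mathcal{H}|\,b(K).$$
\end{lemma}

\begin{proof}
  Removing one member $H$ of $\mathcal{H}$ leaves the others free, so for the first assertion we may assume that $\mathcal{H}=\{H\}$. Let $B$ and $B'$ be bases other than $H$, and let $x\in B-B'$. Choose $y\in B'-B$ for which $B-x+y$ is a basis of $P$. If $B-x+y=H$, then take $y'\in B'-H$. We have $y'\notin B$, and $B-x+y'$ is adjacent to $H$, so it is a basis other than $H$. Thus, the exchange property holds.

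  A proper superset of a member of $\mathcal{H}$ contains a set adjacent to that member, and so it spans $P'$. The spanning sets of $P$ that do not span $P'$ are therefore just the members of $\mathcal{H}$. The formula follows.
\end{proof}

We say that $P'$ is obtained by \emph{removing} $\mathcal{H}$. A matroid is \emph{sparse paving} if it is obtained from a uniform matroid in this way. In a rank-$q$ sparse paving matroid, all sets of size less than $q$ are independent and all sets adjacent to a nonbasis are bases.

\subsection{Representable matroids}

The union $M\vee M'$ of two representable matroids is representable \cite{PW}. The free product $K\frp P$ is the union of $P$ and the matroid that is obtained from $K$ by adding the elements of $E(P)$ by free extensions. (In a union, missing elements are treated as loops.) Thus, free products of representable matroids are representable.

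An element is \emph{free} if all circuits that contain it are spanning.

\begin{lemma}\label{lem:specialize}
  Let $P$ be a loopless representable matroid of rank $q$, let $W$ be a set of more than $q$ free elements of $P$, and let $R$ be a representable rank-$q$ sparse paving matroid on $W$. The nonbases of $R$ are pairwise nonadjacent free bases of $P$, and removing them yields a representable matroid $P'$. Each free basis of $R$ is a free basis of $P'$.
\end{lemma}

\begin{proof}
  A $q$-set $B$ is a basis of $P$ if and only if $B-W$ is independent. Since $P$ has no loops, all $q$-subsets of $W$ are free bases of $P$. Represent both $P\backslash W$ and $R$ in $\Q^q$, and apply a generic element of $\mathrm{GL}_q(\Q)$ to the first representation. A $q$-set $B$ is then linearly independent if and only if $B-W$ is independent in $P$ and $B\cap W$ is independent in $R$. These vectors therefore represent $P'$. The last assertion follows from this description of the bases.
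\end{proof}

\section{A greedy free product}\label{sec:greedy}

Call a triple $(n,r,b)$ \emph{essential} if
$$b>\max\left\{\binom{n-1}{r},\binom{n-1}{r-1}\right\}.$$
A matroid that realizes an essential triple has no loops and no coloops. Duality preserves both the number of bases and representability, so the next lemma reduces our problems to large essential triples with $r\leq n-r$.

\begin{lemma}\label{lem:reduce}
  Let $(n,r,b)$ be a triple with $1\leq r\leq c$, where $c=n-r$. If $b\leq c+1$, then it is realized by a representable matroid. Otherwise, there is an essential triple $(n',r',b)$ with $r'\leq r$, $n'-r'\leq c$, and $n'>\sqrt n$, and adding loops and coloops to any matroid that realizes $(n',r',b)$ gives one that realizes $(n,r,b)$.
\end{lemma}

\begin{proof}
  If $b\leq c+1$, then add loops and coloops to $U_{1,b}$. Otherwise, let $r'$ be least with $b\leq\binom{r'+c}{r'}$, so $r'\geq 2$. Let $c'$ be least with $b\leq\binom{r'+c'}{r'}$, and set $n'=r'+c'$. By these choices, $(n',r',b)$ is essential. Also,
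  $$\frac{r'}{r'+c}\binom{r'+c}{r'}=\binom{r'-1+c}{r'-1}<b\leq\binom{n'}{r'}\leq\Bigl(\frac{n'}{r'+c}\Bigr)^{r'}\binom{r'+c}{r'}.$$
  Since $r'\geq 2$, this gives $n'>\sqrt{r'(r'+c)}\geq\sqrt{2c}\geq\sqrt n$.
\end{proof}

For the rest of this section, fix an essential triple $(n,r,b)$ with $1\leq r\leq c=n-r$. Note that $b>\binom{n-1}{r}\geq\frac12\binom nr$. Set
$$\beta_i(s)=\binom{c-i+s-1}{s-1}.$$
We choose $s_1,s_2,\ldots$ in (\ref{eq:KN}) greedily. Let $t_i=b(N_i)-b$. If $t_i<a_i$, then we stop and set $j=i$. Otherwise, we let $s_{i+1}$ be the largest $s\in[s_i]$ for which $a_i\beta_i(s)\leq t_i$; it exists since $\beta_i(1)=1$. By Lemma \ref{lem:product},
\begin{equation}\label{eq:step}
  t_{i+1}=t_i-a_i\beta_i(s_{i+1})\geq 0.
\end{equation}
A matroid $N_c$ would have a coloop, and hence fewer than $b$ bases, so the process stops with $j<c$. Since $t_0<\binom{n-1}{r-1}=\beta_0(r)$, we have $s_1<r$ if $j\geq 1$. Thus, $N_j$ has no loops.

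\begin{lemma}\label{lem:basic}
  If $0\leq i<j$ and $s=s_{i+1}$, then
  $$t_i<a_i\beta_i(s+1),\qquad t_{i+1}<a_i\beta_{i+1}(s+1),\qquad\text{and}\qquad t_{i+1}\leq\frac{t_i}{1+s/c}.$$
\end{lemma}

\begin{proof}
  We induct on $i$. If $s<s_i$, then the first inequality holds by the maximality of $s$. If $s=s_i$, then $i\geq 1$, and the first inequality follows from the second one for $i-1$. The second follows from the first by (\ref{eq:step}) and the identity $\beta_i(s+1)-\beta_i(s)=\beta_{i+1}(s+1)$. For the third, the first inequality gives
  $$a_i\beta_i(s)=\frac{s}{c-i+s}\,a_i\beta_i(s+1)\geq\frac{s}{c+s}\,t_i.\qedhere$$
\end{proof}

The next lemma shows that the process is short when $r$ is small compared to $c$.

\begin{lemma}\label{lem:few}
  For each $s\in[r]$, fewer than $1+\sqrt{2c/s}$ indices $i\in[j]$ have $s_i=s$, and at most $4\sqrt{cs}$ have $s_i\leq s$. In particular, $j\leq 4\sqrt{cr}$.
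\end{lemma}

\begin{proof}
  Assume that $s_i>s_{i+1}=\cdots=s_{i+m}=s$, where $m\geq 1$. We can extend any sequence that $a_i$ counts by any weakly increasing sequence of $l$ entries from $\{r-s_i,r-s_i+1\}$. Hence $a_{i+l}\geq(l+1)a_i$ for $l\leq m$. Set $g_l=\beta_{i+l}(s)$, which is weakly decreasing in $l$. By (\ref{eq:step}) and Lemma \ref{lem:basic},
  $$\sum_{l=0}^{m-1}(l+1)g_l\leq\frac{t_i}{a_i}<\beta_i(s+1)=\sum_{l=0}^{c-i}g_l.$$
  Therefore
  $$\binom m2 g_{m-1}\leq\sum_{l=0}^{m-1}l\,g_l<\sum_{l=m}^{c-i}g_l=\binom{c-i-m+s}{s}=\frac{c-i-m+1}{s}\,g_{m-1},$$
  so $(m-1)^2<2c/s$. Summing this bound over the values $1,\ldots,s$ gives at most $s+2\sqrt{2cs}\leq 4\sqrt{cs}$ indices.
\end{proof}

When $r$ is large, the error $t_i$ becomes exponentially small.

\begin{lemma}\label{lem:decay}
  If $i=\min\{j,\lceil c/2\rceil\}$, then $t_i\leq e^{-r/42}\binom nr$.
\end{lemma}

\begin{proof}
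  First assume that $i=\lceil c/2\rceil$ and $s_i>r/20$. By Lemma \ref{lem:basic},
  $$t_i\leq t_0\Bigl(1+\frac{r}{20c}\Bigr)^{-c/2}\leq e^{-r/42}\,t_0.$$

  In the other cases, we claim that there are nonnegative integers $m\leq c/2$ and $s\leq r/20$ for which
  $$t_i\leq\binom{m+r-s}{r-s}\binom{c+s}{s}.$$
  If $i=j<\lceil c/2\rceil$, then use $t_j<a_j$ and take $m=j$ and $s=0$. If $i=\lceil c/2\rceil$ and $s_i\leq r/20$, then use $t_i<a_{i-1}\beta_i(s_i+1)$ and take $m=i-1$ and $s=s_i$. In both cases, (\ref{eq:abounds}) gives the claim.

  Now $(m+l)/(c+l)\leq 3/4$ for all $l\in[r]$, so
  $$t_i\leq\Bigl(\frac34\Bigr)^{r-s}\binom{c+r-s}{r-s}\binom{c+s}{s}\leq\Bigl(\frac34\Bigr)^{r-s}\binom rs\binom nr.$$
  Finally, $(3/4)^{r-s}\binom rs\leq(3/4)^{19r/20}(20e)^{r/20}\leq e^{-0.07r}$.
\end{proof}

\section{Matroids with a given number of bases}\label{sec:matroids}

We first construct representable sparse paving matroids that have a prescribed number of nonbases. They lie on a curve on which dependence is an additive condition. This is a classical device; see, e.g., Erickson \cite{erickson}.

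\begin{lemma}\label{lem:coins}
  Let $q$, $\nu$, $L$, $\lambda$, and $w$ be integers with $2\leq q\leq\nu$ and $1\leq L\leq\nu-q+1$. Assume that
  $$0\leq\lambda\leq\frac{L}{(q-1)\nu}\binom{\nu}{q-1}\qquad\text{and}\qquad w\geq\nu+L+q+\log_2(\lambda+1).$$
  There is a representable rank-$q$ sparse paving matroid on $w$ elements that has exactly $\lambda$ nonbases and has a free basis.
\end{lemma}

\begin{proof}
  Let $p(\sigma)$ be the number of $(q-1)$-subsets of $[\nu]$ whose sum is $\sigma$. This counts the partitions of $\sigma-\binom q2$ that fit in a $(q-1)\times(\nu-q+1)$ box. It is nonzero for $m=(q-1)(\nu-q+1)+1$ consecutive values of $\sigma$, and the first nonzero value is $1$. Reducing the last nonzero part of a partition by $1$ is at most two-to-one, so $p(\sigma+1)\leq 2p(\sigma)$ in this range. Thus, if $p_1\geq\cdots\geq p_m=1$ are the nonzero values in sorted order, then $p_l\leq 2p_{l+1}$ for all $l<m$. Since $L\leq m\leq(q-1)\nu$, we also have $\lambda\leq p_1+\cdots+p_L$.

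  Start with the remainder $\lambda$, go through $p_1,\ldots,p_m$ in order, and subtract each term that does not exceed the current remainder. If $p_1,\ldots,p_L$ are all subtracted, then the remainder is $0$. Otherwise, from the first skipped term on, the remainder after treating $p_l$ is less than $p_l$, and each subtraction more than halves the remainder. In either case, $\lambda$ is a sum of values $p(\sigma)$ over at most $L+\log_2(\lambda+1)$ different integers $\sigma$. Adjoin further positive integers $\sigma$ with $p(\sigma)=0$ to get a set $\Sigma$ of size $w-\nu$. We adjoin at least $q$ of them.

  Fix an integer $g>q\cdot\max(\Sigma\cup\{\nu\})$. Consider the $w$ different integers
  $$g+x\ \text{ for } x\in[\nu],\qquad\text{and}\qquad -(q-1)g-\sigma\ \text{ for }\sigma\in\Sigma.$$
  If exactly $k$ of $q$ such integers are negative, then their sum differs from $q(1-k)g$ by less than $g$. A $q$-subset therefore has sum zero only if $k=1$, and so exactly $\sum_{\sigma\in\Sigma}p(\sigma)=\lambda$ of them have sum zero. No two of these subsets are adjacent.

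  Map each of the $w$ integers $z$ to the vector $(1,z,\ldots,z^{q-2},z^q)$. The determinant of $q$ such vectors is a Vandermonde determinant times the sum of the $q$ integers. Thus, the nonbases are the $q$-subsets that have sum zero. Any $q$ of the elements that come from the adjoined members of $\Sigma$ form a free basis.
\end{proof}

\begin{thm}\label{thm:unbalanced}
  Each essential triple $(n,r,b)$ with $r\geq 1$ and $n-r\geq 6400\,r$ is realized by a representable matroid.
\end{thm}

\begin{proof}
  We use the notation of Section \ref{sec:greedy}. Set $\lambda=t_j$. If $\lambda=0$, then $N_j$ realizes the triple, so assume that $\lambda\geq 1$, which forces $r\geq 2$ and $j\geq 1$. Set $x=\sqrt{c/r}$, so $x\geq 80$. Lemma \ref{lem:few} gives $j\leq c/20$ and $r-1+j\leq 5rx$. By (\ref{eq:abounds}),
  $$\lambda+1\leq a_j\leq\binom{r-1+j}{r-1}\leq(28x)^r\leq 2^{c/16}.$$
  The set $W=[n]-F_j$ consists of at least $19c/20$ free elements of $N_j$.

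  Take $q=r$, $\nu=\lceil c/2\rceil$, $L=\lceil c/8\rceil$, and $w=|W|$. Then $w\geq\nu+L+q+\log_2(\lambda+1)$. Also, $\nu/(r-1+j)\geq x/10\geq 8$, so
  $$\frac{L}{(r-1)\nu}\binom{\nu}{r-1}\geq\frac{8^{r-1}}{8(r-1)}\binom{r-1+j}{r-1}\geq\lambda.$$
  By Lemmas \ref{lem:coins} and \ref{lem:specialize}, we can remove exactly $\lambda$ bases from $N_j$ and get a representable matroid.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:matroids}
  If $n\geq 2\cdot 10^{14}$, $0\leq r\leq n$, and $1\leq b\leq\binom nr$, then some rank-$r$ matroid on $n$ elements has exactly $b$ bases.
\end{thm}

\begin{proof}
  The cases $r=0$ and $r=n$ are trivial. By Lemma \ref{lem:reduce} and duality, it suffices to treat essential triples with $1\leq r\leq c=n-r$ and $n\geq 1.4\cdot 10^7$. By Theorem \ref{thm:unbalanced}, we may assume that $r>n/6401$. For such $n$, this gives $r\geq 126\ln n$. Lemma \ref{lem:decay} now gives $t_j\leq n^{-3}\binom nr$. By Lemma \ref{lem:remove}, it suffices to find $n^{-3}\binom nr$ or more pairwise nonadjacent free bases of $N_j$.

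  An $r$-set $B$ is a free basis of $N_j$ if $|B\cap F_l|<r-s_l$ for all $l\in[j]$. In terms of sequences, this condition says that $h_{l+1}<r-s_l$ for all $l\in[j]$. Since $j<c$ and $s_l<r$ for $l\in[j]$, the map
  $$(h_1,\ldots,h_c)\mapsto\bigl(0,\max\{h_1-1,0\},\ldots,\max\{h_{c-1}-1,0\}\bigr)$$
  takes each basis of $N_j$ to a free basis. A basis is determined by its image, by $h_c$, and by the number of zeros among $h_1,\ldots,h_{c-1}$. Each fiber therefore has size at most $(r+1)c\leq n^2/2$. Since $b(N_j)>\frac12\binom nr$, there are more than $n^{-2}\binom nr$ free bases.

  Following Graham and Sloane \cite{GS}, sort the free bases by their sums modulo $n$. Adjacent sets are in different classes, and the largest class has more than $n^{-3}\binom nr$ members.
\end{proof}

\section{Matrices with a given number of invertible submatrices}\label{sec:matrices}

The matroids in the last proof can have exponentially many circuit-hyperplanes, and we have no reason to expect them to be representable. In this section we spread the correction over many cuts of the free product, so that each cut receives few enough circuit-hyperplanes for Lemma \ref{lem:coins} to apply. The following lemma lets us pass from one cut to the next.

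\begin{lemma}\label{lem:lift}
  Let $K$ be a loopless representable matroid of rank $q\geq 2$. Let $P$ be a representable matroid that has a free basis $Z$, and let $W=E(P)-Z$, where $|W|>q$. Let $R$ be a representable rank-$q$ sparse paving matroid on $W$ that has a free basis. The sets $Z\cup S$, where $S$ is a nonbasis of $R$, are pairwise nonadjacent free bases of $K\frp P$. Removing them yields a representable matroid that has a free basis.
\end{lemma}

\begin{proof}
  Let $S$ be any $q$-subset of $W$. Since $Z$ is free, deleting any one element from $Z\cup S$ leaves a spanning set of $P$. Since $K$ has no loops, it follows that $Z\cup S$ is a free basis of $K\frp P$. This proves the first assertion. Let $M$ be the matroid that the removal yields. If $S_0$ is a free basis of $R$, then $Z\cup S_0$ is a free basis of $M$.

  Add the elements of $W$ to $K$ by free extensions and then remove the nonbases of $R$. By Lemma \ref{lem:specialize}, the resulting matroid $K'$ on $E(K)\cup W$ is representable. It suffices to show that the bases of $M$ are the disjoint unions of a basis of $K'$ and a basis of $P$, for then $M=K'\vee P$.

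  Each such union is a basis of $K\frp P$. It is not $Z\cup S$ for a nonbasis $S$ of $R$, since $Z$ is disjoint from $E(K')$. Hence it is a basis of $M$.

  Conversely, let $X\cup Y$ be a basis of $M$, where $X\subseteq E(K)$ and $Y\subseteq E(P)$. Choose a basis $Y'$ of $P$ with $Y\cap Z\subseteq Y'\subseteq Y$, and let $S=Y-Y'$. The set $X\cup S$ is a basis of $K'$ unless $X=\emptyset$ and $S$ is a nonbasis of $R$. In that case $Y'\neq Z$, so $Y\cap Z$ is a proper subset of $Z$. Fix $f\in S$. Since $Z$ is free, $(Y\cap Z)+f$ is independent in $P$. The circuit of $P$ in $Y'+f$ therefore contains an element $e$ of $Y'-Z$. Now $Y'-e+f$ is a basis of $P$, and $S-f+e$ is a basis of $R$ since it is adjacent to a nonbasis. This gives the required partition of $X\cup Y$.
\end{proof}

Until the proof of Theorem \ref{thm:rational}, fix an essential triple with $r\leq c<6400\,r$, assume that $n$ is sufficiently large, and keep the notation of Section \ref{sec:greedy}. All implied constants are absolute.

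\begin{lemma}\label{lem:room}
  We have $c-j=\Omega(n)$.
\end{lemma}

\begin{proof}
  We may assume that $j>\lceil c/2\rceil$. The process did not stop at $j-1$, so Lemma \ref{lem:decay} gives $a_{j-1}\leq t_{j-1}\leq e^{-r/42}\binom nr$. Set $m=c-j+1$. By (\ref{eq:seq}),
  $$\frac12\binom nr<b(N_j)\leq a_{j-1}\binom{r+m}{m},$$
  so $\binom{r+m}{m}>\frac12e^{r/42}$. If $m\leq r/400$, then $\binom{r+m}{m}\leq(401e)^{r/400}<e^{r/57}$, which is a contradiction for large $r$. Thus, $m>r/400$.
\end{proof}

We next name the cuts. For $s\in[r]$, let $i(s)$ be the number of $i\in[j]$ for which $s_i\geq s$. Set
$$G_s=K_{i(s)}\frp U_{d,d},\ \text{ where } d=s_{i(s)}-s,\qquad\text{and}\qquad A_s=b(G_s)=a_{i(s)}.$$
Thus, $G_s$ has rank $r-s$, and $N_{i(s)}=G_s\frp U_{s,s+c-i(s)}$. If $s<s'$, then $G_s=G_{s'}\frp G_{s',s}$ for a loopless nested matroid $G_{s',s}$ of rank $s'-s$. We also have
\begin{equation}\label{eq:level}
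  t_{i(s)}<A_s\,\beta_{i(s)}(s).
\end{equation}
This follows from the stopping rule if $i(s)=j$, and from Lemma \ref{lem:basic} otherwise.

Call a rank-$s$ matroid $P$ on $[n]-E(G_s)$ \emph{good at level $s$} if it is representable, it has a free basis, and
$$0\leq b(G_s\frp P)-b<A_s.$$
Since $G_r$ is empty and $A_r=1$, a matroid that is good at level $r$ realizes $(n,r,b)$. Set $u=n^{1/50}$.

\begin{lemma}\label{lem:climb}
  Let $q=150$. If $u\leq s\leq r-q$ and some matroid is good at level $s$, then some matroid is good at level $s+q$.
\end{lemma}

\begin{proof}
  We first show that $A_s/A_{s+q}=O(n^{q-2})$. Let $i=i(s+q)$ and $i'=i(s)$; we may assume that $i'>i$. By (\ref{eq:step}) and (\ref{eq:level}),
  $$a_{i'-1}\beta_{i'-1}(s)\leq t_{i'-1}\leq t_i<a_i\beta_i(s+q).$$
  With (\ref{eq:abounds}), this gives
  $$\frac{A_s}{A_{s+q}}\leq r\cdot\frac{\beta_i(s+q)}{\beta_i(s)}\cdot\frac{\beta_i(s)}{\beta_{i'-1}(s)}\leq r\Bigl(\frac ns\Bigr)^q\Bigl(1+\frac{s}{c-j}\Bigr)^{i'-i}.$$
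  Lemma \ref{lem:few} gives $i'-i\leq q(1+\sqrt{2c/s})$, so the last factor is $O(1)$ by Lemma \ref{lem:room}. Since $s^q\geq u^q=n^3$, the bound follows.

  Let $P$ be good at level $s$ and set $\lambda=\lfloor(b(G_s\frp P)-b)/A_{s+q}\rfloor$, so $\lambda=O(n^{q-2})$. The complement $W$ of a free basis of $P$ has size $w=c-i(s)=\Omega(n)$. With $\nu=\lfloor w/2\rfloor$ and $L=\lfloor w/4\rfloor$, Lemma \ref{lem:coins} allows up to $\Omega(n^{q-1})$ nonbases, so it gives a matroid $R$ on $W$ with exactly $\lambda$ of them. Apply Lemma \ref{lem:lift} to $G_{s+q,s}$, $P$, and $R$. We get a representable matroid $P'$ that has a free basis, and Lemma \ref{lem:remove} gives
  $$b(G_{s+q}\frp P')=b(G_s\frp P)-\lambda A_{s+q}.$$
  Thus, $P'$ is good at level $s+q$.
\end{proof}

The estimate in that proof is too weak at the lowest levels, so we treat those levels all at once.

\begin{lemma}\label{lem:start}
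  Some matroid is good at a level $s$ with $s\geq u$ and $s\equiv r\pmod{150}$.
\end{lemma}

\begin{proof}
  Let $\sigma$ and $\tau$ be the least integers that are congruent to $r$ modulo $150$ and satisfy $\sigma\geq u$ and $\tau\geq u^{10}$. Set $k=i(2)$, $m=k-i(\tau)$, and $x=t_k$. Write $N_k=G_2\frp U$, where $U=U_{2,2+c-k}$. By (\ref{eq:level}), we have $x<nA_2$.

  We use the following consequence of Lemmas \ref{lem:remove} and \ref{lem:specialize}.
  \begin{itemize}
  \item[($*$)] \emph{Let $s>2$, and let $P$ be a loopless rank-$2$ matroid on $E(U)$ for which $y=b(G_2\frp P)-b\geq 0$. Let $W$ be the set of elements of $P$ that are parallel to no other element. If Lemma \ref{lem:coins} applies with $q=s$, $w=|W|$, and $\lambda=\lfloor y/A_s\rfloor$, then some matroid is good at level $s$.}
  \end{itemize}
  Indeed, $G_{s,2}\frp P$ is loopless and representable, and the elements of $W$ are free in it. Removing the $\lambda$ bases that Lemma \ref{lem:coins} supplies lowers $b(G_s\frp G_{s,2}\frp P)$ by $\lambda A_s$.

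  \smallskip
  \noindent\emph{Case 1: $m\leq\tau/2$.} Take $s=\tau$ and $P=U$. By (\ref{eq:abounds}), we have $\lambda<nA_2/A_\tau\leq n^{1+\tau/2}$. Also $w=\Omega(n)$ and $\tau=O(n^{1/5})$. With $\nu=\lfloor w/2\rfloor$ and $L=1$,
  $$\frac{1}{(\tau-1)\nu}\binom{\nu}{\tau-1}\geq\frac{(\nu/\tau)^{\tau-1}}{\tau\nu}\geq n^{3\tau/4}\geq\lambda.$$
  Since $\tau+\log_2(\lambda+1)=o(n)$, statement ($*$) applies.

  \smallskip
  \noindent\emph{Case 2: $m>\tau/2$.} For $l\geq 0$, let $e_l$ be the number of weakly increasing sequences that consist of a sequence counted by $a_k$ followed by $l$ entries that are at most $r-1$. Thus, $e_0=A_2$. Since $h_k\leq r-2$, we have $e_l\geq(l+1)A_2$. Set $\kappa=\tau+r/m$, so $\kappa=O(n/u^{10})$. We claim that
  \begin{equation}\label{eq:kappa}
    a_k\leq\kappa\,a_{k-1}\qquad\text{and}\qquad e_{l+1}\leq\kappa\,e_l\ \text{ for all } l\geq 0.
  \end{equation}

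  In each case, the ratio of the two counts is at most the average of $r-h$ over the shorter sequences, where $h$ is the last entry. These sequences have $m'\geq m-1$ entries after position $i(\tau)$, and the upper bound on each of those entries exceeds $r-\tau$. If $h>r-\tau$, then $r-h<\tau$. Now condition on $h\leq r-\tau$ and on the first $i(\tau)$ entries. The last $m'$ entries then form a uniformly random weakly increasing sequence in an interval of integers that ends at $r-\tau$. By symmetry among its $m'+1$ gaps, the mean of $r-\tau-h$ is at most $r/(m'+1)\leq r/m$. This proves (\ref{eq:kappa}).

  By Lemma \ref{lem:product}, applied $v-1$ times with $s=1$, making $v$ elements of $U$ parallel lowers $b(G_2\frp U)$ by
  $$\gamma(v)=e_0+e_1+\cdots+e_{v-2}.$$
  The bases that are lost are those whose intersection with $E(U)$ lies in the parallel class, so the effects of disjoint parallel classes add. Note that $\gamma(v)\geq\binom v2A_2$ and $\gamma(v+1)\leq(1+\kappa)\gamma(v)$.

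  Let $v\geq 2$ be least with $\gamma(v)\geq vux/n$. Since $x<nA_2$, we have $v\leq 2u+2$. Form $P$ from $U$ by creating $\lfloor x/\gamma(v)\rfloor$ disjoint parallel classes of size $v$. These use at most $n/u$ elements, and $y=b(G_2\frp P)-b$ satisfies $0\leq y<\gamma(v)$.

  To bound $y$, set $T=A_\sigma\beta_{i(\sigma)}(\sigma)$, so $x\leq t_{i(\sigma)}<T$ by (\ref{eq:level}). We have
  $$A_2\leq\frac{\kappa T}{c-j}.$$
  If $k=i(\sigma)$, then this holds since $\beta_k(\sigma)\geq c-j$. If $k>i(\sigma)$, then it follows from (\ref{eq:kappa}) and $a_{k-1}\beta_{k-1}(2)\leq t_{k-1}<T$. By the choice of $v$, either $\gamma(v)=A_2$ or $\gamma(v)\leq(1+\kappa)(v-1)ux/n$. In both cases,
  $$y=O(\kappa u^2T/n)=O(T/u^8).$$

  We now check the hypothesis of ($*$) with $s=\sigma$. Lemma \ref{lem:few} gives $k-i(\sigma)\leq 4\sqrt{c\sigma}$, so $w\geq c-i(\sigma)-O(n/u)$. Take $L=\lceil n/u\rceil$ and $\nu=w-3L$. Since $\lambda\leq T/A_\sigma\leq n^\sigma$, the condition on $w$ in Lemma \ref{lem:coins} holds. Since $c-i(\sigma)=\Omega(n)$ and $\sigma=O(u)$, we have $L\leq\nu-\sigma+1$ and
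  $$\frac{\binom{\nu}{\sigma-1}}{\beta_{i(\sigma)}(\sigma)}\geq\Bigl(\frac{\nu-\sigma}{c-i(\sigma)+\sigma}\Bigr)^{\sigma-1}\geq\bigl(1-O(1/u)\bigr)^{\sigma-1}=\Omega(1).$$
  Therefore
  $$\frac{L}{(\sigma-1)\nu}\binom{\nu}{\sigma-1}=\Omega\Bigl(\frac{T}{u^2A_\sigma}\Bigr),$$
  which exceeds $y/A_\sigma$ for large $n$. Thus, statement ($*$) applies.
\end{proof}

The second main result follows.

\begin{thm}\label{thm:rational}
  There is a constant $n_0$ such that if $n\geq n_0$, $0\leq r\leq n$, and $1\leq b\leq\binom nr$, then some rank-$r$ matroid on $n$ elements that is representable over $\Q$ has exactly $b$ bases. Equivalently, some $r\times n$ integer matrix has exactly $b$ nonzero $r\times r$ minors.
\end{thm}

\begin{proof}
  As in the proof of Theorem \ref{thm:matroids}, it suffices to treat essential triples with $1\leq r\leq n-r$ and $n$ large. If $n-r\geq 6400\,r$, then Theorem \ref{thm:unbalanced} applies. Otherwise, Lemma \ref{lem:start} and repeated use of Lemma \ref{lem:climb} give a matroid that is good at level $r$. That matroid is representable and has exactly $b$ bases.
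\end{proof}

\section{Examples}\label{sec:examples}

The construction in the proof of Theorem \ref{thm:matroids} can succeed far below the bound in that theorem, but it does not succeed for all triples.

\begin{example}
  For $(10,5,200)$, we have $t_0=52$. The greedy process gives $(s_1,s_2,s_3)=(3,2,1)$ and $(a_0,a_1,a_2,a_3)=(1,3,9,28)$, and it subtracts $21$, $15$, and $9$. It stops at
  $$N_3=U_{2,3}\frp U_{1,2}\frp U_{1,2}\frp U_{1,3},$$
  which has $207$ bases. There are $75$ sequences with $h_2\leq 1$, $h_3\leq 2$, and $h_4\leq 3$, and each gives a free basis. At least eight of these bases have the same sum modulo $10$. Removing seven of them yields a matroid with $200$ bases.
\end{example}

\begin{example}
  For the exceptional triple $(6,3,11)$, the process stops at the matroid $U_{1,2}\frp U_{1,2}\frp U_{1,2}$, which has $14$ bases. Its only free bases are $\{3,5,6\}$ and $\{4,5,6\}$. These are adjacent, so we can remove only one of them.
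\end{example}

\begin{example}
  For $(10,5,133)$, the process stops at $U_{1,2}\frp U_{1,2}\frp U_{1,2}\frp U_{2,4}$, which has $146$ bases. Each free basis avoids the parallel pair $\{1,2\}$, so its complement in the other eight elements is a $3$-set. For nonadjacent bases, these $3$-sets share at most one element. We can therefore remove at most nine bases in this way, rather than the thirteen that are needed. Thus, sharpening the estimates in the proof of Theorem \ref{thm:matroids} would not by itself settle the remaining cases of the conjecture of Mayhew and Royle.
\end{example}

\end{document}
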